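\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Subcritical blow-up for 1D NLS on the half-line]{Finite-time blow-up for the mass-subcritical 1D nonlinear Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35B44}
\keywords{nonlinear Schr\"odinger equation (NLS), initial-boundary value problem, blow-up, internal mode}

\begin{document}

\begin{abstract}
We prove that the Dirichlet problem for $i\partial_tu+\partial_x^2u+u|u|^{\alpha-1}=0$ on the half-line is not globally well-posed throughout the mass-subcritical range. For a sequence of powers $\alpha\uparrow5$, we construct boundary data in $H^{\frac{2s+1}4}$, with $s>0$ small, for which the solution starting from rest acquires infinite mass in finite time.
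\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger equation with Dirichlet data,
\begin{equation}\label{E:ibvp}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u+u|u|^{\alpha-1}=0&&\text{for }x>0,\ 0<t<T\\
&u(0,t)=f(t)&&\text{for }0<t<T\\
&u(x,0)=\phi(x)&&\text{for }x>0
\end{aligned}\right.
\end{equation}
in the mass-subcritical range $\alpha<5$. For $2\le\alpha<5$ and $0\le s<\frac12$, Holmer \cite{H} solved \eqref{E:ibvp} locally in time for all data in the natural class
\begin{equation}\label{E:class}
\phi\in H^s(\mathbb R^+),\qquad f\in H^{\frac{2s+1}4}(\mathbb R^+)
\end{equation}
and Bona, Sun and Zhang \cite{BSZ} proved uniqueness. Either the solution is global, or its $H^s$ norm tends to infinity at a finite time. When $f=0$, conservation of mass excludes the second alternative, as it does on the line. In general one has only
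$$\frac d{dt}\int_0^\infty|u|^2\,dx=2\I\big(\overline{f(t)}\,\partial_xu(0,t)\big)$$
and global existence was left open in \cite{H}. We show that it can fail.

\begin{theorem}\label{T:main}
There is a sequence of powers $\alpha\uparrow5$, and for each of them an $s>0$, with the following property. For every $T>0$ there is $f\in H^{\frac{2s+1}4}(\mathbb R^+)$, vanishing for $t>T$, such that \eqref{E:ibvp} with $\phi=0$ has a solution
$$u\in C([0,T);H^2(\mathbb R^+))\cap C^1([0,T);L^2(\mathbb R^+))$$
which satisfies, for some $c>0$ and all $t$ close to $T$,
$$\|u(\cdot,t)\|_{L^2(\mathbb R^+)}\ge c\,(T-t)^{-\frac{5-\alpha}{4(\alpha-1)}}$$
\end{theorem}

\noindent By uniqueness, $u$ is the maximal solution of \cite{H,BSZ}. Global well-posedness in the class \eqref{E:class} therefore fails for this $s$ and every smaller one, including $L^2\times H^{1/4}$. Note that the theorem covers only a sequence of powers and small $s$. It does not decide global existence for $H^1$ data when $3<\alpha<5$.

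The powers are those at which the internal mode of the soliton has $1/k$ times the frequency of the soliton, for suitable large integers $k$. The mechanism is as follows. When this mode is excited with small amplitude $a$, its $k$-th harmonic has frequency of order $a^2$ and its $(k+1)$-th harmonic radiates. The boundary feeds mass into the soliton through the $k$-th harmonic, and this costs little in $H^{1/4}$ because the frequency is low. The $(k+1)$-th harmonic removes the energy released as the soliton contracts, and its recoil keeps the soliton near the boundary.

The proof has two parts. The first shows that these two harmonics are really present and that the nonlinear frequency shift has the right sign. It treats $1/k$ as a small parameter. The second part constructs the solution. As in the method of Colliander and Kenig \cite{CK02}, we solve a forced equation on the whole line. Here the force is supported in $x<0$ and is chosen by feedback, and $f$ is read off as the trace at $x=0$.

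We mention some earlier work. Global solutions with smooth boundary data were obtained in \cite{CB91,SB01}. In \cite{BSZ}, global existence is proved for $s\ge1$ and boundary data at least in $H^1_{\rm loc}$, for the defocusing equation and for the focusing one with $\alpha\le3$. In the class \eqref{E:class}, Fan, Li and Liu \cite{FLL} proved global well-posedness for $\alpha\le2$. We know of no previous example of blow-up for \eqref{E:ibvp} with $\alpha<5$. Radiation from an internal mode is the subject of the nonlinear Fermi golden rule \cite{Si93,BP95}. For the pure power, the rule was verified near $\alpha=3$ in \cite{CM1} and studied at third and fourth order in \cite{CM2}; we need it at order $k+1$. The internal mode near $\alpha=5$ is described in \cite{CGNT}. The lens transformation and the reduced equation for the width of a near-critical soliton are classical; see \cite{FP99}. Driving a soliton by a slowly chirped resonant force is known in physics as autoresonance \cite{FS98}.

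Outline: \S\ref{S:N} fixes notation and treats the linearized operator. \S\ref{S:R} defines the three coefficients and states Prop.\ \ref{P:coef}, which is proved in \S\ref{S:W} and \S\ref{S:C}. \S\ref{S:P} constructs a periodic profile, and \S\ref{S:B} proves Theorem \ref{T:main}.

\section{Notations and some properties of the linearized operator}\label{S:N}

Write $\alpha=2p+1$, $\sigma=\frac2p-1$ and $N(u)=|u|^{2p}u$. Throughout, $p\le2$ is close to $2$. The relation $X\sim Y$ means $X\lesssim Y\lesssim X$. Let
\begin{gather*}
Q(y)=(p+1)^{\frac1{2p}}\operatorname{sech}^{\frac1p}(py),\qquad\Lambda=\tfrac1p+y\partial_y\\
L_+=1-\partial_y^2-\alpha Q^{2p},\qquad L_-=1-\partial_y^2-Q^{2p}
\end{gather*}
Then $L_-Q=L_+Q'=0$, $L_+\Lambda Q=-2Q$ and $L_-(y^2Q)=-2Q-4yQ'$. The only eigenfunctions of these P\"oschl--Teller operators are $Q^{p+1}$ and $Q'$ for $L_+$, and $Q$ for $L_-$. For pairs $g=(g^+,g^-)$ set
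$$(\mathcal Vg)^\pm=Q^{2p}\big((p+1)g^\pm+pg^\mp\big),\qquad(\mathcal L_Eg)^\pm=(1\mp E-\partial_y^2)g^\pm-(\mathcal Vg)^\pm$$
If $g^\pm=g_1\pm g_2$, then $\mathcal L_Eg=0$ reads $L_+g_1=Eg_2$, $L_-g_2=Eg_1$. We call $E$ an eigenvalue if this has a nonzero $L^2$ solution. By \cite{W85}, the eigenvalues are real, and $0$ has algebraic multiplicity $4$ for $p<2$ and $6$ for $p=2$, with odd part $2$ in both cases. The next lemma is essentially known \cite{P01,KS06,CGNT}; the argument for (a) is Perelman's.

\begin{lemma}\label{L:spec}
Let $p\le2$ be close to $2$.
\begin{enumerate}
\item[(a)] There is no eigenvalue with $|E|>1$.
\item[(b)] $\mathcal L_{\pm1}g=0$ has no nonzero bounded solution.
\item[(c)] For $p=2$ the only eigenvalue is $0$. For $p<2$ the others are $\pm\omega(p)$. They are simple, with even eigenfunctions, and $\omega(p)>0$ is continuous and tends to $0$ as $p\uparrow2$.
\end{enumerate}
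\end{lemma}

\begin{proof}
Let $E>1$. In the variable $\zeta=\tanh py$ the system has regular singular points $\pm1,\infty$. An $L^2$ solution is therefore $(1-\zeta^2)^{\sqrt{1+E}/2p}$ times a pair of polynomials, so that $g_1,g_2$ have orders $n_1,n_2>1/p$ at $\zeta=\infty$. Now $L_-$ raises the order by exactly $2$ when it exceeds $1/p$, and $L_+$ does so when it exceeds $1+1/p$. Hence $n_1=n_2+2$ and $n_2=n_1+2$, which is absurd.

Let $p=2$, $0<E\le1$, and let $g$ be a bounded real solution, even or odd. It lies in the null space of the form
\begin{multline*}
\mathfrak q(h)=\int(h_1'^2-5Q^4h_1^2)+\int(h_2'^2-Q^4h_2^2)\\+\int\big(E(h_1-h_2)^2+(1-E)(h_1^2+h_2^2)\big)
\end{multline*}
Add to $(g_1,g_2)$ a pair $(c_1\Lambda Q,c_2Q)$ in the even case, or $(c_1Q',0)$ in the odd case, so that the sum $h$ has $h_1\perp Q^3,Q'$ and $h_2\perp Q$. The form vanishes on these pairs, so $\mathfrak q(h)=0$. Its three terms are nonnegative, hence zero. Thus $h_1=h_2$, and comparing the first two terms gives $h=0$. Then $L_-g_2=0$, so $g=0$. By compactness, for $p$ near $2$ there are no bounded solutions with $|E|\le1$ outside a small neighborhood of $E=0$. The Riesz projection for that neighborhood has rank $6$, which gives (c).
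\end{proof}

Let $\mathcal Ag=i(g''-g+N'(Q)g)$ be the real-linear generator of the linearized flow. For $p<2$, let $P_d$ be the spectral projection on its six-dimensional discrete subspace, and $P_c=1-P_d$. Set $\|g\|_\pm=\|\la y\ra^{\pm3}g\|_{H^2}$. In the absence of embedded eigenvalues and threshold resonances, \cite[Prop.\ 8.1]{KS06} gives
$$\|\la y\ra^{-1}e^{\tau\mathcal A}P_cg\|_{L^\infty}\lesssim\tau^{-3/2}\|\la y\ra g\|_{L^1}$$
Applying this to $g$ and $\mathcal Ag$, and using boundedness on $H^2$ for $\tau\le1$, we get
\begin{equation}\label{E:disp}
\|e^{\tau\mathcal A}P_cg\|_-\lesssim\la\tau\ra^{-3/2}\|g\|_+
\end{equation}

Let $\mathcal X=e^{-2|y|}C_b(\mathbb R)$. For $\kappa\ge0$, or $\kappa=-i\xi$ with $\xi>0$, we say that $g$ is \emph{outgoing with input $B$} if, for some $F\in\mathcal X$ and $\mathsf c\in\mathbb C$,
\begin{equation}\label{E:out}
g=\frac{e^{-\kappa|\cdot|}-1}{2\kappa}*F+\mathsf c+B(e^{-\kappa y}-1),\qquad\int F=2\kappa(\mathsf c-B)
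\end{equation}
For $\kappa\ne0$ this says $g=\frac1{2\kappa}e^{-\kappa|\cdot|}*F+Be^{-\kappa y}$. The form \eqref{E:out} is smooth at $\kappa=0$, where it says that $g$ is bounded.

\begin{lemma}\label{L:rad}
Suppose $E\in(0,2]$ is not an eigenvalue and $F^\pm\in\mathcal X$. Then $\mathcal L_Eg=F$ has a unique solution such that $g^-$ decays, and $g^+$ decays if $E<1$ and is outgoing with a given input, for $\kappa^2=1-E$, if $E\ge1$. If $E=1+\xi^2$, $F=0$ and the input is $1$, then $g^+$ is asymptotic to $e^{i\xi y}+\mathsf re^{-i\xi y}$ at $-\infty$ and to $\mathsf te^{i\xi y}$ at $+\infty$, and $(\mathsf r,\mathsf t)\to(-1,0)$ as $(E,p)\to(1,2)$.
\end{lemma}

\begin{proof}
In the unknowns $(1\mp E-\partial^2)g^\pm\in\mathcal X$ and $\mathsf c$, the problem is Fredholm of index $0$. For $E>1$, constancy of $\I(\overline{g^+}g^{+\prime}+\overline{g^-}g^{-\prime})$ forces an element of the kernel to decay. So Lemma \ref{L:spec} gives injectivity. The solution is continuous in $(\kappa,p)$, and for $F=0$ and $\kappa=0$ it is zero. This gives the limit.
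\end{proof}

\section{The resonant expansion}\label{S:R}

From now on $k$ is a large even integer, and $p$ is chosen so that $\omega=\omega(p)=1/k$. In \S\S\ref{S:R}--\ref{S:C}, implicit constants are independent of $k$. For a power series $F$ we write $F_j=[z^j]F$ for its coefficients, and $D=z\partial_z$.

Let $U^\pm=Q+\sum_{j=1}^{k+1}U_j^\pm(x)z^j$ solve
\begin{equation}\label{E:hol}
(1\mp\omega D-\partial_x^2)U^\pm=(U^+U^-)^pU^\pm\mod z^{k+2}
\end{equation}
where $U_1$ is a real eigenfunction for $\omega$, and $U_2,\dots,U_{k+1}$ are given by Lemma \ref{L:rad} with input $0$. By induction, $U_j^+=O(e^{-(1-j/k)|x|})$ for $j<k$, and $U_j^-=O(e^{-|x|})$. All coefficients are even, and those with $j\le k$ are real. Up to exponentially small errors,
$$U_k^+=c_k,\qquad U_{k+1}^+=c_{k+1}e^{i|x|/\sqrt k}\qquad\text{as }|x|\to\infty$$

We also consider \eqref{E:hol} for series in two variables $z,\bar z$ modulo terms of degree four, with $U^-(z,\bar z)=U^+(\bar z,z)$, with $D=z\partial_z-\bar z\partial_{\bar z}$, and with $\omega$ replaced by $\nu=\omega-\nu_2z\bar z$. Solvability at order $z^2\bar z$ determines the \emph{frequency shift} $\nu_2$.

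\begin{proposition}\label{P:coef}
For all large even $k$ we have $2-p\sim k^{-2}$, $\nu_2>0$ and $c_k\ne0$. For infinitely many of them, $c_{k+1}\ne0$.
\end{proposition}

None of this depends on the normalization of $U_1$, so we may rescale $z$. The proof uses a lens transformation. Given real series $\ell,\vartheta$ without constant term, set
\begin{gather*}
R=e^\ell,\qquad D\Theta=R^2-1,\quad\Theta_0=0,\qquad\Sigma=\tfrac14\omega y^2D\ell\\
u^\pm(z,y)=R^{1/2}e^{\mp(k\Theta+\Sigma+\vartheta)}U^\pm(ze^\Theta,Ry)
\end{gather*}
A direct computation turns \eqref{E:hol} into
\begin{equation}\label{E:lens}
(1+\mu\mp\omega D-\partial_y^2-\beta y^2)u^\pm=\mathcal N^\pm:=e^\gamma(u^+u^-)^pu^\pm
\end{equation}
where
$$m=D^2\ell-(D\ell)^2,\qquad\beta=\frac m{4k^2},\qquad\gamma=(2-p)\ell,\qquad\mu=-\omega D\vartheta$$
The series $Y=e^{-\ell}$ solves $D^2Y+mY=0$, so $m$ determines $\ell$. It will turn out that $m$ is close to $\ell$.

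\section{Estimates for the width equation}\label{S:W}

Let $\mathcal W_\varsigma$ be the algebra of series with $\sum\la n\ra^\varsigma|F_n|<\infty$.

\begin{lemma}\label{L:model}
The equation $D^2\ell-(D\ell)^2=\ell$ has a solution $\ell^0=\sum_{n\ge1}\ell^0_nz^n$ with the following properties.
\begin{enumerate}
\item[(a)] $\ell_n^0\sim1/n$ and $\sum n^{-2}\ell_n^0<1.805$.
\item[(b)] $Y^0=e^{-\ell^0}$ satisfies $|Y_n^0|\lesssim n^{-4}\log(n+1)$, and $Y^0=(1-z)Z^0$, where $Z^0\in\mathcal W_{3/2}$ has no zeros in $|z|\le1$.
\item[(c)] Let $\Phi_0=e^{-\eta}$, and for $n\ge1$ let $\Phi_n(\eta)\ge0$ be the decaying solution on $\eta>0$ of
$$(1+n-\partial_\eta^2)\Phi_n=\tfrac14\eta^2(\ell^0\Phi)_n,\qquad\Phi_n(0)=0$$
Then $\sum_{n\ge1}\Phi_n'(0)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the superscript and put $q=D\ell$. The equation is
\begin{equation}\label{E:rec}
(n-\tfrac1n)q_n=(q^2)_n
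\end{equation}
If $q_1>0$, induction gives $(\frac23)^{n-1}q_1^n\le q_n\le q_1^n$. Choose $q_1$ so that the radius of convergence is $1$. Then $q\to\infty$ as $z\uparrow1$, since otherwise the equation would continue $\ell$ through $z=1$, contrary to Pringsheim's theorem. By \eqref{E:rec}, $Dq\ge q+\frac23q^2$ on $(0,1)$, that is, $D(z/q)\le-\frac23z$. Hence $q\le\frac32z/(1-z)$, and
$$\sum n^{-2}\ell_n=\tfrac12\int_0^\infty\tau^2q(e^{-\tau})\,d\tau\le\tfrac32\sum n^{-3}<1.805$$

Also $|\ell(z)|\le\frac32\log\frac1{1-|z|}$. Integrating $D^2Y+\ell Y=0$ along rays, we see that $Y$ is $C^1$ on the closed disc and that its zeros are simple. Since $q=-DY/Y$, we have $Y(1)=0$. Suppose $z_1\ne1$ were another zero. Then $|z_1|=1$, and both $q(r)$ and $|q(rz_1)|$ are asymptotic to $(1-r)^{-1}$. Their difference $\Delta$ is positive and satisfies $D\Delta\ge(q(r)+|q(rz_1)|)\Delta$. So $\Delta\gtrsim(1-r)^{-3/2}$, contradicting $\Delta\le q$. Thus $|Y|\gtrsim|1-z|$ and $|q|\lesssim|1-z|^{-1}$. It follows that $D^4Y=-qDY-(1-\ell)\ell Y=O(|1-z|^{-1})$, and Cauchy's formula gives (b). By the Wiener--L\'evy theorem $\log Z\in\mathcal W_{3/2}$, so $\ell_n=\frac1n+O(n^{-3/2})$. This completes (a).

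For (c), let $0<z<1$. The function $K=zR^{3/2}\eta e^{-q\eta^2/4}$ solves $(-D+1-\partial_\eta^2-\frac14\ell\eta^2)K=0$. Any partial sum $S=\sum_{n=1}^{n_0}\Phi_nz^n$ satisfies $(D+1-\partial_\eta^2-\frac14\ell\eta^2)S\le\frac14\ell\eta^2e^{-\eta}$. Hence
$$D\int_0^\infty KS\,d\eta\le\tfrac14\ell\int_0^\infty K\eta^2e^{-\eta}\,d\eta$$
The right side is $O(z^2)$ near $0$ and $O(\ell R^{3/2}q^{-2})=O(1)$ near $1$. As $z\uparrow1$, $\int KS$ tends to a fixed positive multiple of $\sum_{n=1}^{n_0}\Phi_n'(0)$.
\end{proof}

\begin{lemma}\label{L:width}
Let $\epsilon=k^{-1.9}$, and suppose $|m_n-\ell_n^0|\lesssim\epsilon$ for $n\le k+1$. After rescaling $z$ by a factor $1+O(\epsilon)$, this still holds, $\sum_{n\le k+1}|\ell_n|\lesssim\log k$, and for $n\le k+1$
\begin{gather*}
|(R^{1/2})_n|+|(R^{1/2}e^{-\Theta})_n|\lesssim\la n\ra^{-1/2},\qquad|(R^{3/2})_n|\lesssim\la n\ra^{1/2},\qquad|(R^{3/2}e^{-\Theta})_n|\lesssim1\\
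|(R^{3/2})_k|\gtrsim k^{1/2},\qquad|(R^{3/2}e^{-\Theta})_{k+1}|\gtrsim|\sin2\sqrt{c_0k}\,|-o(1)
\end{gather*}
where $c_0=Z^0(1)^{-2}>0$.
\end{lemma}

\begin{proof}
Truncate $Y$ and $\tilde Y=Y\Theta$ at degree $k+1$. Their coefficients obey
$$n^2Y_n=-(mY)_n,\qquad n^2\tilde Y_n=-(m\tilde Y)_n-2nY_n$$
and $|m_n|\lesssim1/n$. The discrete Gronwall inequality gives $|Y_n-Y_n^0|+|\tilde Y_n-\tilde Y_n^0|\lesssim\epsilon n^{-2}$ and $|\tilde Y_n|\lesssim n^{-2}$. Reinserting the last bound gives $|\tilde Y_n|\lesssim n^{-3}$. So $Y\to Y^0$ in $\mathcal W_{5/2}$, and $Y$ has a real zero at $1+O(\epsilon)$. Rescale to move this zero to $1$. The hypothesis, and hence these bounds, persist.

Now $Y=(1-z)Z$ with $Z\to Z^0$ in $\mathcal W_{3/2}$. Modulo $z^{k+2}$,
$$R=\frac1{(1-z)Z},\qquad\Theta=\frac{cz}{1-z}+\tilde\Theta,\qquad c=\frac{\tilde Y(1)}{Z(1)}=c_0+O(k^{-1})$$
with $\tilde\Theta$ bounded in $\mathcal W_{1/2}$. Here the value of $c_0$ comes from $D\Theta^0=(Y^0)^{-2}-1$. The claims about $\ell$, $R^{1/2}$ and $R^{3/2}$ follow.

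Fej\'er's formula for Laguerre polynomials \cite[Theorem 8.22.1]{Sz} states that, uniformly for $c$ in compact subsets of $(0,\infty)$,
$$[z^n]\frac{e^{-cz/(1-z)}}{(1-z)^{\varsigma+1}}=C(c,\varsigma)\,n^{\frac\varsigma2-\frac14}\Big(\cos\big(2\sqrt{cn}-\tfrac{\varsigma\pi}2-\tfrac\pi4\big)+O(n^{-1/2})\Big)$$
with $C(c,\varsigma)>0$. Take $\varsigma=\mp\frac12$ and multiply by $Z^{-\varsigma-1}e^{-\tilde\Theta}$. This factor is bounded in $\mathcal W_{1/2}$, and its value at $1$ is bounded away from zero. Since $|\sin2\sqrt{c(n-i)}-\sin2\sqrt{cn}|\lesssim i^{1/2}n^{-1/4}$, the remaining claims follow.
\end{proof}

\section{Estimates for the expansion: Proof of Prop.\ \ref{P:coef}}\label{S:C}

\subsection{Behavior for large $y$}
We work on $y\ge0$. Let $\chi^\pm=\log(u^\pm/Q)$ and
$$\delta_n=\sum_{j=1}^n\big(|\chi_j^+(0)|+|\chi_j^-(0)|+|\beta_j|+|\gamma_j|+|\mu_j|\big)$$
Call $j$ \emph{low} if $j\le k/2$ and \emph{high} otherwise. A product of two high terms vanishes modulo $z^{k+2}$. Set $w_j^+=2j/k$ for low $j$, $w_j^+=2j/k+1.3$ for high $j$, and $w_j^-=3j/2k$. These weights are superadditive, so the norms
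$$\|F\|^\pm_{y,n}=\sum_{j\le n}e^{-w_j^\pm y}|F_j(y)|$$
are submultiplicative.

\begin{lemma}\label{L:far}
There is $\delta_*>0$ such that, if $\delta_{k/2}\le\delta_*$ and $\sum_{j\le k/2}j^{-2}|m_j|\le1.81$, then for $k/2\le n\le k+1$
\begin{gather*}
\|u^\pm-Q\|^\pm_{y,n}\lesssim\delta_ne^{-0.72y},\qquad\|\mathcal N^\pm-Q^\alpha\|^+_{y,n}\lesssim\delta_ne^{-3.7y}\\
\|\mathcal N^\pm-(1+\gamma)Q^\alpha-(\mathcal V(u-Q))^\pm\|^+_{y,n}\lesssim\delta_{k/2}\delta_ne^{-3.7y}
\end{gather*}
\end{lemma}

\begin{proof}
We have $u^\pm=Qe^{\chi^\pm}$ and $\mathcal N^\pm=Q^\alpha\exp(\gamma+(p+1)\chi^\pm+p\chi^\mp)$, and the high part of the exponent enters linearly. So it suffices to prove
\begin{equation}\label{E:chi}
\|\chi^\pm\|^\pm_{y,k/2}\le1+\tfrac y4,\qquad\|\chi^\pm\|^\pm_{y,n}\lesssim\delta_ne^{y/100}
\end{equation}
With $E=j/k$ and $\chi=\chi^\pm$, equation \eqref{E:lens} becomes $-\chi_j''+2\chi_j'\mp E\chi_j=F_j$, where
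$$F=\chi'^2+\beta y^2-\mu+2(1-\tanh py)\chi'+Q^{2p}\big(e^{\gamma+p(\chi^++\chi^-)}-1\big)$$
Fix a large $y_0$, and then take $\delta_*$ small. Since $\chi'(0)=0$, Gronwall's inequality gives $\sum_{j\le n}(|\chi_j|+|\chi_j'|)\le C(y_0)\delta_n$ on $[0,y_0]$.

On $[y_0,\infty)$, for $w=w_j^\pm$ or $w=w_j^\pm+0.01$, we claim that
\begin{equation}\label{E:K}
\sup e^{-wy}|\chi_j'|\le K\sup e^{-wy}|F_j|+C(|\chi_j(y_0)|+|\chi_j'(y_0)|)
\end{equation}
with the constants $K$ computed below. The characteristic roots are $r_{1,2}=1\mp\kappa$, where $\kappa^2=1-E$ for $\chi^+$ and $\kappa^2=1+E$ for $\chi^-$. By \S\ref{S:R}, $\chi_j^+=O(\la y\ra^Ce^{Ey})$ and $\chi_j^-=O(\la y\ra^C)$, with their derivatives, so all suprema are finite. For $\chi^-$ and for low $\chi^+$ we have $r_1<w<r_2$, and
$$\chi_j'-r_1\chi_j=\int_y^\infty e^{-r_2(y'-y)}F_j(y')\,dy'$$
This gives \eqref{E:K} with $K=\frac1{r_2-w}(1+\frac{|r_1|}{w-r_1})$. At $w=w_j^\pm$ we get $K=\frac2{3-4E}\le2$ for $\chi^+$ and $K\le\frac{1.25}{0.9}<1.39$ for $\chi^-$. At the larger $w$ we get $K\le2.1$ and $K\le1.5$. For high $\chi^+$ we have $w\ge2.3$ and $|\kappa|^2\le\frac12$, and we integrate forward from $y_0$. The kernel for $\chi_j'$ is $e^y(\cosh\kappa y+\kappa^{-1}\sinh\kappa y)$, so $K\le\frac{2.3}{1.3^2-0.5}<1.94$.

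Let $x^\pm=\sum_{j\le k/2}\sup_{y\ge y_0}e^{-w_j^\pm y}|\chi_j^{\pm\prime}|$. Replacing $z$ by $\rho z$, $0\le\rho\le1$, preserves the hypotheses. By continuity in $\rho$, we may therefore assume $x^\pm\le\frac14$, provided we then prove $x^\pm<\frac14$. Since $\sup y^2e^{-wy}=4e^{-2}w^{-2}$,
\begin{equation}\label{E:d}
\sum_{j\le k/2}|\beta_j|\sup y^2e^{-2jy/k}\le\tfrac14e^{-2}\cdot1.81<0.0613
\end{equation}
With $w_j^-$ in place of $2j/k$ the bound is $0.109$. For the last term of $F$ we use
$$e^{-w_jy}|\chi_j(y)|\le|\chi_j(y_0)|+y\sup e^{-w_jy}|\chi_j'|$$
The factor $Q^{2p}\sim e^{-2py}$ then dominates both the growth $e^{py/2}$ of the exponential and the loss $e^{(w_j^+-w_j^-)y}\le e^{1.81y}$. Thus the last three terms of $F$ contribute $o(1)$ as $y_0\to\infty$ and $\delta_*\to0$. (The majorant of the exponential increases in $y$, so the supremum can be bounded by an integral before summing in $j$.) Summing \eqref{E:K},
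$$x^+\le2(\tfrac1{16}+0.0613)+o(1)<\tfrac14,\qquad x^-\le1.39(\tfrac1{16}+0.109)+o(1)<\tfrac14$$
This proves the first part of \eqref{E:chi}.

Now use $w=w_j^\pm+0.01$, first for low $j$ and then for high $j$. With this weight, $\beta y^2$ contributes $O(\delta_n)$. Relative to the sum being estimated, $\chi'^2$ contributes a factor at most $2.1\cdot\frac14$ in the low case, and at most $1.94\cdot2\cdot\frac14<1$ in the high case, plus $O(\delta_{k/2})$. The last three terms contribute a factor $o(1)$, plus $O(\delta_n)$. Absorbing gives the second part of \eqref{E:chi}.
\end{proof}

\subsection{The low orders and the frequency shift}

\begin{lemma}\label{L:low}
Let $|E|\le\frac12$, $|\varsigma|\le0.7$ and $\beta,\mu,\gamma\in\mathbb R$. Suppose $g$ is even, $g=O(e^{\varsigma|y|})$, and
$$(\mathcal L_Eg)^\pm=(\beta y^2-\mu)Q+\gamma Q^\alpha+F^\pm,\qquad\la g_1,y^2Q\ra=\la g_2,Q\ra=0$$
Put $\mathsf e=\int e^{-\varsigma|y|}|F|+|\la g_1,Q\ra|$. Then, for an absolute constant $C_*>0$,
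$$\sup e^{-\varsigma|y|}|g|+|\beta|+|\mu|\lesssim|\gamma|+\mathsf e,\qquad|\beta-C_*\gamma|\lesssim(2-p)|\gamma|+\mathsf e$$
\end{lemma}

\begin{proof}
Pairing the equation for $L_-g_2$ with $y^2Q$ gives $\la g_2,\Lambda Q\ra=O(\mathsf e)$. Pairing the equation for $L_+g_1$ with $\Lambda Q$ then gives
$$\beta\la y^2Q,\Lambda Q\ra-\mu\la Q,\Lambda Q\ra+\gamma\la Q^\alpha,\Lambda Q\ra=O(\mathsf e)$$
At $p=2$ the three inner products are $-\|yQ\|_2^2$, $0$ and $\frac13\int Q^6$. So the second estimate follows from the first. For the first, by compactness it suffices to show that $g,\beta,\mu$ vanish when $p=2$ and $\gamma=\mathsf e=0$. The identity gives $\beta=0$. If $E\ne0$, then $(g_1,g_2-\mu Q/E)$ is an eigenfunction, hence zero, and $\la g_2,Q\ra=0$ gives $\mu=0$. If $E=0$, then $g_2=0$ and $g_1=\frac\mu2\Lambda Q$, and $\la g_1,y^2Q\ra=0$ gives $\mu=0$.
\end{proof}

For low $j$, choose $\ell_j$ and $\vartheta_j$ successively so that $g=u_j$ satisfies the two orthogonality conditions of the lemma. This is possible because $\ell_j$ enters $g_1$ as $\ell_j(\frac12+y\partial)Q$ and $\vartheta_j$ enters $g_2$ as $-\vartheta_jQ$. By \eqref{E:hol}, $\int U^+U^-$ is independent of $z$ at low orders, and it equals $\int u^+u^-$. Thus
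\begin{equation}\label{E:mass}
2\la g_1,Q\ra=-\int\big((u^+-Q)(u^--Q)\big)_j
\end{equation}
For $j=1$ we have $\mathsf e=0$. The lemma shows that $\ell_1\ne0$ and that $\frac14\omega^2=C_*(2-p)(1+O(2-p))$. In particular $2-p\sim k^{-2}$, and for every low $j$
\begin{equation}\label{E:ml}
|m_j-\ell_j|\lesssim k^{-2}|\ell_j|+k^2\mathsf e_j
\end{equation}

Normalize $\ell_1=\ell_1^0$. We claim that
\begin{equation}\label{E:lowest}
\delta_{k/2}\lesssim k^{-2}\log k,\qquad|m_j-\ell_j^0|+|\ell_j-\ell_j^0|\lesssim\epsilon\quad(j\le k/2)
\end{equation}
Multiply every coefficient of order $j$ by $\rho^j$. By continuity in $\rho\in[0,1]$, we may assume that the left sides are at most $k^{-3/2}$. Then Lemma \ref{L:far} applies. Together with \eqref{E:mass} it gives $\sum\mathsf e_j\lesssim\delta_{k/2}^2$, for $\varsigma=\frac12$. Lemma \ref{L:low} gives $\delta_{k/2}\lesssim k^{-2}\log k+\delta_{k/2}^2$, which is the first claim. By \eqref{E:ml}, $|m_j-\ell_j|\lesssim\epsilon$. So $q=D\ell$ satisfies \eqref{E:rec} with an error $O(\epsilon)$. Since $((q^0)^2)_n\gtrsim1$ for $n\ge2$, induction gives
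$$q_n^0+\rho^n|q_n-q_n^0|\le(1+C\epsilon)^{n-1}q_n^0$$
This is the second claim.

Next we treat $\nu_2$. Apply the lens transformation to the expansion in $z,\bar z$, with $\nu$ and $1/\nu$ in place of $\omega$ and $k$, replacing $(z,\bar z)$ by $(ze^\Theta,\bar ze^{-\Theta})$. Choose the coefficient of $z\bar z$ in $\ell$ so that $R^2$ has no such term; then $\Theta$ exists. Choose the other coefficients as above. A substitution $z\to cz(1+c'z\bar z)$ does not change the sign of $\nu_2$, and it reduces $\ell$ to
$$\ell=z+\bar z+\ell_2(z^2+\bar z^2)-2z\bar z+(\text{multiples of }z^3,\bar z^3)$$
We use Lemma \ref{L:low} with $\varsigma=-0.7,-0.6,-0.5$ at degrees $1,2,3$. The first order terms of $u^\pm-Q$, $\beta$ and $\mu$ are $O(\omega^2)$. At order $z^2$ we get $4\ell_2-1=\ell_2+O(\omega^2(1+|\ell_2|))$, and the terms of that order are $O(\omega^2)$. So is the $z\bar z$ term, since $L_+$ is invertible on even functions. At order $z^2\bar z$ we have $\gamma=0$, $\beta=\frac14\omega^2(4\ell_2-2\nu_2/\omega)$ and $\mathsf e\lesssim\omega^4+\omega^2|\nu_2|$. Hence $\nu_2/\omega\to\frac23$, and $\nu_2>0$.

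\subsection{The high orders}
For high $j$ set $m_j=\ell_j^0$, and rescale $z$ as in Lemma \ref{L:width}. Replace $\vartheta$ by $0$. This makes $\mu=0$ and changes $\chi^\pm$ by $\pm\vartheta$, where $\sum|\vartheta_j|\le k\sum|\mu_j|$. Thus
\begin{equation}\label{E:small}
\delta_{k/2}+\sum_{j\le k+1}(|\beta_j|+|\gamma_j|)\lesssim k^{-0.9}
\end{equation}
Let $\xi=k^{-1/2}$. For high $j\le k$, with $\kappa=\sqrt{1-j/k}$, and for $j=k+1$, put
$$B_j=\int_0^\infty e^{-\kappa y}\mathcal N_j^+-\kappa u_j^+(0),\qquad B_{k+1}=\int_0^\infty\cos(\xi y)\,\mathcal N_{k+1}^+$$
We claim that
\begin{equation}\label{E:flat}
\delta_n\lesssim k^{-0.9}+\sum_{k/2<j\le n}|B_j|
\end{equation}
To see this, let $\frac12\le E\le1$, $\kappa_\pm=\sqrt{1\mp E}$, and let $g$ be an even solution of $\mathcal L_Eg=F$. Then
$$|g(0)|\lesssim\int_0^\infty e^{-2.7y}|F|+\sum_\pm\Big|\int_0^\infty e^{-\kappa_\pm y}(\mathcal Vg)^\pm-\kappa_\pm g^\pm(0)\Big|$$
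Indeed, subtracting the solution with zero Cauchy data, which is $O(e^{2.7y})$, reduces this to $F=0$. In that case the two functionals vanish only if $g$ is bounded, so Lemma \ref{L:spec} and compactness apply. By continuity, the inequality holds for $E=1+1/k$ with $\int\cos(\xi y)(\mathcal Vg)^+$ as the first functional. Take $g=u_j$, so that $F_j^\pm=\mathcal N_j^\pm-(\mathcal Vu_j)^\pm+y^2(\beta u^\pm)_j$. By Lemma \ref{L:far} and \eqref{E:small},
$$\sum_{j\le n}\big(e^{-2.6y}|F_j^+|+e^{-0.8y}|F_j^-|+e^{0.3y}|\mathcal N_j^+-(\mathcal Vu_j)^+|\big)\lesssim k^{-0.9}(1+\delta_n)$$
As $u_j^-$ decays, the second functional equals $-\int e^{-\kappa_-y}F_j^-$. Summing over $j$ and absorbing gives \eqref{E:flat}.

We estimate $B_j$ by duality. Suppose the series $\Psi$ solves
\begin{equation}\label{E:adj}
\Psi_n''=\big(1-\tfrac{j-n}k\big)\Psi_n-y^2(\beta\Psi)_n,\qquad0\le n\le j
\end{equation}
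Then \eqref{E:lens} gives $(\Psi\mathcal N^+)_j=(u^+\Psi''-\Psi u^{+\prime\prime})_j$, and so
\begin{equation}\label{E:Gamma}
\Gamma:=[z^j]\Big(u^+(0)\Psi'(0)+\int_0^\infty\Psi\mathcal N^+\Big)=\lim_{y\to\infty}[z^j](u^+\Psi'-\Psi u^{+\prime})
\end{equation}
We also need a growth bound. Suppose $\Psi_n''=\varkappa_n\Psi_n-y^2(\beta\Psi)_n$ with $|\varkappa_n|\le(n+1)/k$. Let $w=2n/k+0.3$ and $x_n=\sup e^{-wy}|\Psi_n|$. Since $w^2-|\varkappa_n|\ge\frac1{12}$, integration from $y=0$ gives
\begin{equation}\label{E:grow}
x_n\le C(|\Psi_n(0)|+|\Psi_n'(0)|)+12\sum_{i=1}^nd_ix_{n-i}
\end{equation}
where $d_i=|\beta_i|\sup y^2e^{-2iy/k}$. As in \eqref{E:d}, $12\sum d_i<0.74$.

\emph{The case $j<k$.} Take $\Psi_0=e^{-\kappa y}$, and let $\Psi_n$ be the decaying solution of \eqref{E:adj} with $\Psi_n(0)=0$. Then $\Gamma=0$. We have $\kappa^2\ge1/k$ and $|m_i|\le(1+C\epsilon)^i\ell_i^0$, so the maximum principle gives $|\Psi_n(y)|\le2\Phi_n(y/\sqrt k)$. Apply \eqref{E:grow} to $\Phi_n(y/\sqrt k)$, with $\ell^0$ in place of $m$. Because $\Phi_0\le1$, the term $i=n$ can be replaced by $O(k^{-2}\ell_n^0)$. By Lemma \ref{L:model}(c), $\sum_{n\ge1}x_n\lesssim k^{-1/2}$, and likewise for the derivatives at $0$. These majorants do not depend on $j$.

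The term of $\Gamma$ containing $\Psi_0$ is $B_j$. The other terms are estimated by Lemma \ref{L:far}; the integrals converge because $2+1.3+0.3<3.7$. We obtain $\sum_{j<k}|B_j|\lesssim k^{-1/2}(1+\delta_{k-1})$. By \eqref{E:flat}, $\delta_{k-1}\lesssim k^{-1/2}$.

\emph{The cases $j=k$ and $j=k+1$.} The lens transformation supplies explicit solutions of \eqref{E:adj},
$$\Psi=R^{1/2}e^{\Sigma+(k-j)\Theta}\psi(Ry),\qquad\psi''=(1-\tfrac jk)\psi$$
We take $\psi$ even with $\psi(0)=1$, or odd with $\psi'(0)=1$. Let $\mathsf S=\max_n(|\Psi_n(0)|+|\Psi_n'(0)|)$. By \eqref{E:grow}, $x_n\lesssim\mathsf S$. Then \eqref{E:adj} with $n=j$ gives
$$\Psi_j=\Psi_j(0)\cosh y+\Psi_j'(0)\sinh y+O(k^{-0.9}\mathsf Se^{2.4y})$$
Suppose $\delta_{j-1}\lesssim k^{-1/2}$. By Lemma \ref{L:far},
\begin{equation}\label{E:top}
\Gamma=u_j^+(0)\psi'(0)+\int_0^\infty\psi\mathcal N_j^++C_1\Psi_j(0)+C_2\Psi_j'(0)+O(k^{-1/2}\mathsf S)
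\end{equation}
where $C_1=\int_0^\infty Q^\alpha\cosh y$ and $C_2=Q(0)+\int_0^\infty Q^\alpha\sinh y$ are both $\sim1$. On the other hand, up to exponentially small terms,
$$u^+=c_kz^kR^{1/2}e^{-\Sigma}+c_{k+1}z^{k+1}e^{i\xi y}\qquad\text{as }y\to\infty$$

Let $j=k$. For $\psi=1$ we have $\Gamma=0$ by \eqref{E:Gamma}, and $\Psi(0)=R^{1/2}$. So \eqref{E:top} and Lemma \ref{L:width} give $B_k=O(k^{-1/2})$, and hence $\delta_k\lesssim k^{-1/2}$. For $\psi=y$ we have $\Gamma=c_k$ and $\Psi'(0)=R^{3/2}$. Thus $c_k=C_2(R^{3/2})_k+O(1)\ne0$.

Let $j=k+1$, and suppose $c_{k+1}=0$. Since $\Theta_1=2\ell_1$, the term $c_kz^kR^{1/2}e^{-\Sigma}$ contributes $c_k\ell_1y(\omega\psi+\psi'')=0$ to the limit in \eqref{E:Gamma}. So $\Gamma=0$ for both choices of $\psi$. The even choice gives $B_{k+1}=O(k^{-1/2})$, and hence $\delta_{k+1}\lesssim k^{-1/2}$. The odd choice then gives $(R^{3/2}e^{-\Theta})_{k+1}=O(k^{-1/2})$. By Lemma \ref{L:width}, this is impossible if $k$ is large and $|\sin2\sqrt{c_0k}|\ge\frac12$. There are infinitely many such even $k$, because the increments of $\sqrt k$ tend to zero. This proves Prop.\ \ref{P:coef}. \qed

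\section{The periodic profile}\label{S:P}

Fix a large $k$ for which all conclusions of Prop.\ \ref{P:coef} hold. Constants may now depend on $k$. For small $a>0$ put $b=a^{k+1}$. We write $X\lessapprox Y$ for $X\le C_ka^{-C}Y$, where $C$ is independent of $k$. We take $k$ so large that the finitely many such factors $a^{-C}$ are at most $b^{-1/1000}$.

We seek an approximate solution $e^{it}W(\nu t,x)$ with
$$W(\varphi,y)=Q+\sum_{|j|\le2k}w_j(y)e^{-ij\varphi}$$
Let $\kappa_j=\sqrt{1-j\nu}$ for $j\le k$, and $\kappa_j=-i\xi_j$ with $\xi_j=\sqrt{j\nu-1}$ for $j>k$. From now on $\kappa=\kappa_k$ and $\xi=\xi_{k+1}$.

\begin{proposition}\label{P:prof}
For small $a\ge0$ and bounded $(A,B)\in\mathbb C^2$ there are $\nu(a)=\omega-\nu_2a^2+O(a^4)$ and $W$, with $a^{-|j|}w_j$ smooth in $(a,A,B)$, such that the following hold.
\begin{enumerate}
\item[(a)] $i\nu\partial_\varphi W+W''-W+N(W)=O(b^{1.98})$ in $C^2$ on $y\ge-C/a$.
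\item[(b)] $w_0=O(a^2)$, and $(w_1,\overline{w_{-1}})=aU_1+O(a^3)$. For $j<k$, $w_j$ decays exponentially. For $j\ge k$, up to $O(a^je^{-|y|})$,
$$w_j=a^jP_j^+e^{-\kappa_jy}\quad(y>0),\qquad w_j=a^j(P_j^-e^{\kappa_jy}+I_je^{-\kappa_jy})\quad(y<0)$$
Here $I_k=c_kB$, $I_{k+1}=c_{k+1}A$, and the other $I_j$ vanish. The $P_j^\pm$ are smooth, and at $a=0$
$$P_k^-=c_k(1-B),\quad P_{k+1}^-=c_{k+1}(1+\mathsf rA),\quad P_{k+1}^+=c_{k+1}(1+\mathsf tA)$$
\item[(c)] There is a profile $W^0$, even in $y$, independent of $(A,B)$ and having only harmonics $|j|<k$, such that the $j$-th harmonic of $W-W^0$ is $O(a^{k+0.99(k-|j|)_+})$ in $C^2$ on $y\ge-C/a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $w_j$ and $\bar w_j$ grade $|j|$ if $j\ne0$, and grade $2$ if $j=0$. Let $N_j$ be the $j$-th harmonic of the Taylor expansion of $N(W)-N(Q)$, keeping only monomials of grade at most $2k$. Consider the equations
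\begin{equation}\label{E:harm}
(\kappa_j^2-\partial^2)w_j=N_j
\end{equation}
We require $w_j$ to decay for $j<k$, and to be outgoing with input $a^jI_j$ for $j\ge k$. The unknowns are the left sides, in $\mathcal X$, and the constants in \eqref{E:out}, each divided by $a$ to the power of its grade. Bounded unknowns give, with all derivatives in the parameters,
$$a^{-\rm grade}|w_j|\lesssim Qe^{1.01|j||y|/k}$$
So every retained monomial is $O(e^{-2.9|y|})$, and the system is smooth. At $a=0$ its linearization is triangular in the grade, and the diagonal blocks are the operators $\mathcal L_{j/k}$.

First set $w_j=0$ for $|j|\ge k$, and solve \eqref{E:harm} for $|j|<k$ in real even functions. Here $\nu$ is an additional unknown, and we fix the component of $(w_1,w_{-1})$ along $U_1$ to be $a$. The block for $j=0$ is $L_+$, the block for $|j|=1$ is invertible because $\omega$ is simple, and the others are invertible by Lemma \ref{L:rad}. The rescaled system depends only on $a^2$. The implicit function theorem gives $W^0$ and $\nu(a)$. In particular $\kappa=a(k\nu_2+O(a^2))^{1/2}$ is positive and smooth in $a$.

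Next keep $\nu$, $w_0$ and $w_{\pm1}$, and solve \eqref{E:harm} for $2\le|j|\le2k$ in complex functions, again by Lemma \ref{L:rad}. At $a=0$ the equations up to order $k+1$ reduce to \eqref{E:hol}, with input $c_{k+1}A$ at the last order. This gives (b).

Let $d_j$ be the size of the difference between the unscaled unknowns of $W$ and $W^0$. Then $d_j=0$ for $|j|\le1$ and $d_j\lesssim a^{|j|}$ for $|j|\ge k$. For the other $j$, counting grades gives
$$d_j\lesssim\sum_ia^{\max(1,||i|-|j||)}d_i$$
So $\Delta=\max_{|j|<k}d_ja^{-k-0.99(k-|j|)}$ satisfies $\Delta\lesssim a^{0.01}\Delta+1$. This proves (c). The same count shows that \eqref{E:harm} holds for $|j|\le1$ with error $O(a^{1.99k-1})$.

It remains to estimate the truncation of $N$. Let $\tilde a=ae^{1.01|y|/k}$. Where $\tilde a$ is small, the omitted terms are $O(Q^\alpha\tilde a^{2k+1})=O(a^{2k+1})$. Elsewhere the retained monomials obey this bound, while $|W|\lesssim a^{0.99k}$ on $y\ge-C/a$, so that $N(W)=O(a^{4k})$. The same bounds hold for two derivatives. This proves (a).
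\end{proof}

The densities of mass, energy and momentum, and their currents, are
\begin{align*}
\rho(u)&=\big(|u|^2,\ |u_x|^2-\tfrac1{p+1}|u|^{2p+2},\ \I\bar uu_x\big)\\
J(u)&=\big(2\I\bar uu_x,\ 2\I\bar u_x(u_{xx}+N(u)),\ |u_x|^2-\R\bar uu_{xx}-\tfrac p{p+1}|u|^{2p+2}\big)
\end{align*}
The quadratic part of $J$ is constant on each wave in Prop.\ \ref{P:prof}(b). Let $F(a,A,B)\in\mathbb R^3$ be the sum over $j\ge k$ of these constants on the left, minus their sum on the right.

\begin{lemma}\label{L:flux}
The function $\tilde F=(a^{-2k-1}F_1,b^{-2}F_2,b^{-2}F_3)$ is smooth up to $a=0$. There are $A_0\in\mathbb C$ and $B_0<0$, with $|A_0|=|1+\mathsf rA_0|$, such that $\tilde F(0,A_0,B_0)=(0,-\varrho_0,0)$ with $\varrho_0>0$, and the derivative of $\tilde F$ in $(A,\I B)$ is invertible at this point.
\end{lemma}

\begin{proof}
Smoothness is clear from Prop.\ \ref{P:prof}(b). At $a=0$,
\begin{align*}
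\tilde F_1&=-4\sqrt{k\nu_2}\,c_k^2\I B\\
\tilde F_2&=2\xi^3|c_{k+1}|^2\big(|A|^2-|1+\mathsf rA|^2-|1+\mathsf tA|^2\big)\\
\tilde F_3&=2\xi^2|c_{k+1}|^2\big(|A|^2+|1+\mathsf rA|^2-|1+\mathsf tA|^2\big)-4k\nu_2c_k^2\R\big((1-B)\bar B\big)
\end{align*}
For $(\mathsf r,\mathsf t)=(-1,0)$ and $B=0$, the two equations $|A|^2=|1+\mathsf rA|^2$ and $\tilde F_3=0$ have the nondegenerate solution $A=\frac12(1+i)$. There the bracket in $\tilde F_2$ equals $-1$, and $A\mapsto(\tilde F_2,\tilde F_3)$ has invertible derivative. This persists for large $k$ by Lemma \ref{L:rad}, and then for small $B_0<0$.
\end{proof}

Let $M(a)$ and $\mathcal E(a)$ be the averages in $\varphi$ of the mass and energy of $W^0$. Their derivatives are $O(a)$. Since $Q$ is a critical point of energy plus mass,
\begin{equation}\label{E:ME}
(\sigma+2)\mathcal E(0)=-\sigma M(0),\qquad\partial_a(\mathcal E+M)=8a\la L_-g_2,g_2\ra+O(a^2)
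\end{equation}
where $U_1^\pm=g_1\pm g_2$. Note that $\la L_-g_2,g_2\ra>0$.

\begin{lemma}\label{L:loc}
Let $\zeta=\zeta_0(a^{1/2}y)$, where $\zeta_0\in C_c^\infty$ equals $1$ near $0$. Uniformly in $\varphi$,
$$\int\zeta'J(W)=F+O(b^3),\qquad\int\zeta\rho(W)=(M(a),\mathcal E(a),0)+O(b^{1.97})$$
\end{lemma}

\begin{proof}
On the support of $\zeta'$, a product of two different harmonics $j,j'\ge k$ oscillates in $y$ with frequency $\sim1$. It contributes $O(a^n)$ for every $n$. The other harmonics and the nonlinear terms are negligible there. This gives the first formula. By it and Prop.\ \ref{P:prof}(a), $\partial_\varphi\int\zeta\rho(W)\lessapprox b^{1.98}$, so we may average in $\varphi$. The $j$-th harmonics of $W^0$ and $N(W^0)$ are $O(a^{\min(|j|,k)})$. By Prop.\ \ref{P:prof}(c), the averages for $W$ and $W^0$ differ by $\lessapprox a^{1.99k}$.
\end{proof}

\section{Blow-up: Proof of Theorem \ref{T:main}}\label{S:B}

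By scaling and translation in time, it suffices to work on an interval $[t_0,0)$, with $|t_0|$ as small as we wish. To view a function $w(x)$ in the \emph{frame} $(\lambda,x_0,\theta)$ means to consider $\lambda^{-1/p}e^{-i\theta}w(x_0+y/\lambda)$. In a frame, time is measured in units of $\lambda^{-2}$, and source terms carry an extra factor $\lambda^{-2}$.

\subsection{The reference trajectory}
Let $\lambda_*=|t|^{-50/99}$. A dot denotes $\lambda_*^{-2}\partial_t$, and lengths of time are measured accordingly. Define $a_*(t)$ and $b_*=a_*^{k+1}$ by
$$\dot\lambda_*/\lambda_*=\varrho b_*^2,\qquad\varrho=\frac{\varrho_0}{\sigma M(0)}$$
so that $b_*\sim\lambda_*^{-1/100}$. In estimates we write $a,b$ for $a_*,b_*$. A \emph{block} is a dyadic interval in $|t|$. It has length $\sim b^{-2}$. Let $\dot\theta_*=1$ and $\dot\varphi_*=\nu(a_*)$.

Choose $X_0>0$ and $X_1\in\mathbb R$ with
\begin{equation}\label{E:nodes}
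(1-B_0)e^{-X_0}+B_0e^{X_0}=0,\qquad A_0e^{-iX_1}+(1+\mathsf rA_0)e^{iX_1}=0
\end{equation}
Evaluate $\kappa$ and $\xi$ at $a_*$, and let $X(t)$ be the largest point of $\xi^{-1}(X_1+\pi\mathbb Z)$ not exceeding $X_0/\kappa$. It has $O(1/a)$ jumps per block, separated by times $\sim ab^{-2}$. Replace each jump by a smooth transition of duration $a^{-2}b^{-1}$. Take $t_0$ at a jump, and let this first transition start from $X(t_0)=-3a_*^{-2}$. Then
$$|\dot X|\lesssim b,\qquad|\ddot X|\lesssim a^2b^2,\qquad|\dddot X|\lesssim b^3$$
Set $x_*=X/\lambda_*$, $v_*=\lambda_*\dot x_*$ and $y_*=\lambda_*(x-x_*)$.

Define
\begin{align*}
\mathcal J(l,a,v)&=\big(l^\sigma M(a),\ l^{\sigma+2}\mathcal E(a),\ \tfrac12l^{\sigma+1}M(a)v\big)\\
\Omega(l,a,v)&=\big(l^2,\ l^2\nu(a),\ lv\big)
\end{align*}
By \eqref{E:ME}, $\sigma>0$ and $\nu_2\ne0$, both Jacobians at $(1,a_*,0)$ have size $\sim a$. So $\mathcal K=d\Omega\,(d\mathcal J)^{-1}$ at this point satisfies $|\mathcal K^{\pm1}|\lessapprox1$ and $|\dot{\mathcal K}|\lessapprox b^2$. With $\mathsf D=\operatorname{diag}(\sigma,\sigma+2,\sigma+1)$, put
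$$\mathbf I_*=\mathcal J(1,a_*,v_*),\qquad F_*=\dot{\mathbf I}_*+\varrho b_*^2\mathsf D\mathbf I_*$$
Normalized as in Lemma \ref{L:flux}, $F_*$ equals $(0,-\varrho_0,0)+O(a)$. Also $\dot F_*=O(b^3)$. Hence for $h\in\mathbb R^3$ with $|h|\le b^{2.5}$ we can define $(A,B)=(A_0,B_0)+O(a)$ by
\begin{equation}\label{E:ctrl}
F(a_*,A,B)=F_*+\mathcal K^{-1}h,\qquad\R B=B_0
\end{equation}

\subsection{The forced equation}
Given parameters $(\theta,\varphi,x_0,\lambda,a,v)$, let $l=\lambda/\lambda_*$, $y=\lambda(x-x_0)$, and
$$\tilde U=\lambda^{1/p}e^{i\theta+ivy/2}W(\varphi,y;a,A,B),\qquad U=\eta\tilde U$$
Here $\eta=\eta_0(a_*^2y_*)\,\eta_0(-\kappa(a_*)y_*/2X_0)$, where $\eta_0$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $S^-$ be the part of $[\partial_x^2,\eta]\tilde U$ in $y_*<0$. It is supported in $x<0$. Let $S^+$ be the part in $y_*>0$, with $W$ replaced by the waves $j>k$ of Prop.\ \ref{P:prof}(b). This replacement makes an error $O(e^{-c/a})$.

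We solve on the whole line
\begin{equation}\label{E:forced}
i\partial_tu+\partial_x^2u+N(u)=S^-
\end{equation}
The six parameters are determined by the condition $P_d(u-U)=0$ in the frame $(\lambda,x_0,\theta)$. This is possible by the implicit function theorem. Indeed, with $\psi=U_1^+e^{-i\varphi}+U_1^-e^{i\varphi}$, the derivatives of $U$ in the parameters are, after normalization, within $O(a)$ of
$$(Z_1,\dots,Z_6)=(iQ,\ \partial_\varphi\psi,\ -Q',\ \Lambda Q,\ \psi,\ \tfrac i2yQ)$$
and these form a basis of the range of $P_d$.

It remains to specify $h$. Let
\begin{gather*}
\mathbf I=\lambda_*^{-\mathsf D}\int\zeta_0(a_*^{1/2}y_*)\rho(u)\,dx\\
\mathbf d_1=\big(\theta-\theta_*,\ \varphi-\varphi_*,\ \lambda_*(x_0-x_*)\big),\qquad\mathbf d_2=\mathcal K(\mathbf I-\mathbf I_*)
\end{gather*}
We impose the feedback law
\begin{equation}\label{E:feed}
\dot h=-b_*^3\mathbf d_1-3b_*^2\mathbf d_2-3b_*h
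\end{equation}
At $t_0$, take $h=0$, the reference values of the parameters, and $u=U$. Then $u(t_0)$ vanishes for $x\ge0$. Since $\alpha>4$, \eqref{E:forced} and \eqref{E:feed} form a locally Lipschitz semilinear system for $(u,h)\in H^3(\mathbb R)\times\mathbb R^3$, so they have a local solution.

Let $\mathcal Dw=-i\int_{t_0}^te^{i(t-t')\partial_x^2}w(t')\,dt'$, and write
$$u=U+r+e,\qquad r=-\mathcal DS^+$$
Put $q=\alpha+1$, $\mathbf Y=(b_*^2\mathbf d_1,b_*\mathbf d_2,h)$, and
$$\mathsf m=l^{-2}\big(\dot\theta-l^2,\ a(\dot\varphi-l^2\nu(a)),\ \lambda\dot x_0-l^2v,\ \dot\lambda/\lambda,\ \dot a,\ \dot v\big)$$
Unless stated otherwise, norms are taken in the frame $(\lambda,x_0,\theta)$. We assume that on some interval starting at $t_0$
\begin{equation}\label{E:boot}
\begin{gathered}
\|e\|_-\le b^{1.9},\qquad\|e\|_{W^{2,q}}\le b^{0.7},\qquad|\mathsf m|\le b^{1.8}\\
|l-1|+|a-a_*|+|v-v_*|\le b,\qquad|\mathbf Y|\le b^{2.8}
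\end{gathered}
\end{equation}
and we improve each bound by a factor $\frac12$. The estimates below also show that \eqref{E:boot} holds strictly at $t_0$. Since \eqref{E:boot} controls $\|u\|_{L^\infty}$, the solution will then exist and satisfy \eqref{E:boot} on all of $[t_0,0)$. Note that \eqref{E:ctrl} and \eqref{E:boot} give $|\dot A|+|\dot B|\lessapprox b$.

We estimate Duhamel integrals one block of sources at a time, using the following remark. On passing from a frame of scale $\lambda'$ to one of scale $\lambda\gtrsim\lambda'$, norms in $W^{n,\tilde q}$ with $\tilde q\ge4$ gain a factor $(\lambda'/\lambda)^{1/4}$. Since $b\sim\lambda^{-1/100}$, if each block contributes $\lessapprox b^\varsigma$ in its own frame, with $\varsigma\le10$, then the sum is $\lessapprox b^\varsigma$ in the current frame.

\subsection{Estimates for the radiation}

\begin{lemma}\label{L:r}
We have $\|r\|_{W^{2,\infty}}\lessapprox b$ and $\|r\|_{W^{2,q}}\le b^{0.66}$. In the region $y_*\le\frac12a^{-2}$, $r$ and its first two derivatives are $O(b^{10})$.
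\end{lemma}

\begin{proof}
Fix one block and one harmonic $j>k$, and use a fixed frame for that block, with time $\tau$. The source has the form $e^{i(\theta_*-j\varphi_*)}\psi_j(y,\tau)$. By \eqref{E:boot}, $\psi_j$ is supported in $|y|\lessapprox1$, and
$$|\partial_y^n\psi_j|\lesssim b,\qquad|\partial_\tau\partial_y^n\psi_j|\lessapprox b^2$$
Also $\partial_\tau(\theta_*-j\varphi_*)=-\Xi^2$, where $\Xi\sim1$ is $\lambda_*\xi_j(a_*)$ in the units of the frame, and $0<\partial_t\Xi/\Xi\le0.6/|t|$.

Fix a source point at distance $d$ from the point of observation. We must bound
$$\int(\tau-\tau')^{-1/2}e^{i\Phi(\tau')}\psi_j\,d\tau',\qquad\Phi'=\frac{d^2}{4(\tau-\tau')^2}-\Xi^2$$
Restrict to $\tau-\tau'\sim L$, with $L$ dyadic and $1\le L\lesssim b^{-2}$; the range $\tau-\tau'\le1$ is trivial. Since $t-t'\le|t'|$, the function $d-2(\tau-\tau')\Xi$ has derivative at least $0.8\,\Xi$ in $\tau'$. Hence, for some $\tau_*$,
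$$|\Phi'|\gtrsim|\tau'-\tau_*|/L,\qquad|\Phi''|\lesssim(|\Phi'|+1)/L$$
One integration by parts on $|\tau'-\tau_*|\ge L^{1/2}$ bounds the integral by $\lessapprox b+b^2L^{1/2}\log(2L)\lessapprox b$. Sum over $L$ and integrate over source points. Doing the same for derivatives, the block contributes $\lessapprox b$ in $W^{2,\infty}$. By the $L^2$ identity, its squared $H^2$ norm grows at a rate $\lessapprox b^2$, and so remains $\lessapprox1$. Interpolation gives $\lessapprox b^{1-2/q}$ in $W^{2,q}$.

For the last claim, use the frame of the source time $t'$. There the source is $e^{i\xi_jy}$ times a function that is smooth on the scale $a^{-2}$. Up to $O(a^n)$, for any $n$, its Fourier transform is therefore supported in $[\frac12\xi_j,2\xi_j]$. Since $|\partial_tx_*|\lesssim|t|^{-1/2}$ and $a_*^{-2}/\lambda_*$ decreases, the point of observation $y$ and the source point $y'$ satisfy $y-y'\le-\frac12a^{-2}+Cb(\tau-\tau')$. The kernel of the group, localized to these positive frequencies, is then $O((a^{-2}+\tau-\tau')^{-n})$ by nonstationary phase.
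\end{proof}

\subsection{Estimates for the error}
Let $\mathcal R=(i\partial_t+\partial_x^2)U+N(U)-S^--S^+$. Prop.\ \ref{P:prof} and the bounds $|v|\lesssim b$, $|\dot A|+|\dot B|\lessapprox b$ give
$$\Big\|\mathcal R-i\sum\mathsf m_iZ_i\Big\|_+\lesssim a|\mathsf m|+b^{1.97}$$
Differentiate the condition $P_d(u-U)=0$. This only involves pairings with exponentially decaying functions, for which $r$ and $S^+$ are negligible. We obtain
\begin{equation}\label{E:m}
|\mathsf m|\lesssim b^{1.9}
\end{equation}
The error satisfies $e(t_0)=0$ and
\begin{gather*}
(i\partial_t+\partial_x^2)e=G-N(r+e)\\
G=-\big(N(U+r+e)-N(U)-N(r+e)\big)-\mathcal R
\end{gather*}
The source $G$ is supported in $|y|\lesssim a^{-2}$, where $e$ is $\lessapprox b^{1.9}$ in $H^2$. For $|y|\ge a^{-1/2}$ both $U$ and $r$ are $\lessapprox b$, and for $|y|\le a^{-1/2}$ the function $r$ is negligible. Hence
\begin{equation}\label{E:G}
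G=-N'(Q)e-i\sum\mathsf m_iZ_i+G_1,\qquad\|G_1\|_+\lesssim ab^{1.9},\qquad\|G\|_+\lesssim b^{1.9}
\end{equation}

Write $e=\mathcal DG+e^f$, with $e^f=-\mathcal DN(r+e)$. By H\"older's inequality, $\|N(r+e)\|_{W^{2,q'}}\lesssim b^{0.66\alpha}\le b^{3.29}$. The $L^{q'}\to L^q$ decay estimate, integrated over a block, loses $b^{-1-2/q}$. Thus
\begin{equation}\label{E:ef}
\|e^f\|_{W^{2,q}}\lesssim b^{1.95}
\end{equation}
One block contributes $O(b^{0.9})$ to $\mathcal DG$ in $W^{2,\infty}$, by the $L^1\to L^\infty$ estimate. It contributes $O(b^{0.4})$ in $H^2$, by the Strichartz estimate for sources in $L^{4/3}_tL^1_x$. Interpolating, $\|\mathcal DG\|_{W^{2,q}}\lessapprox b^{0.9-1/q}$. Since $0.9-1/q>0.73$, this improves the second bound in \eqref{E:boot}.

For the first bound we need to show that $e$ forgets its distant past. We use the Riemann--Liouville integrals $\mathcal I_\varsigma g=\Gamma(\varsigma)^{-1}\tau_+^{\varsigma-1}*g$, as in \cite{CK02,H}.

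\begin{lemma}\label{L:forget}
Fix $t_1$, and use the frame at time $t_1$, with $\tau=0$ at $t_1$. For $0<\tau\le b^{-1/2}$ there are $\tilde e$ and $\tilde G$ with $\tilde e(t_1)=e(t_1)$ and $(i\partial_t+\partial_x^2)\tilde e=\tilde G-N(r+e)$, such that
$$\|\tilde e\|_-+\|\tilde G\|_+\lessapprox b^{1.9}\tau^{-1/2}+b^{1.95}$$
If $t_1=t_0$, the first term on the right can be omitted.
\end{lemma}

\begin{proof}
Let $|\!|\!|w|\!|\!|=\|w\|_{H^2}+\|\la y\ra^2w\|_{L^1}$. The explicit kernel gives
\begin{equation}\label{E:free}
\Big\|e^{i\tau\partial^2}w-(4\pi i\tau)^{-1/2}\int w\Big\|_-\lesssim\tau^{-1/2}\la\tau\ra^{-1}|\!|\!|w|\!|\!|
\end{equation}
At a time $\tau'<0$, the ratio of $\lambda(t_1)$ to $\lambda$ is $\sim\la b^2\tau'\ra^{50/99}$. Rescaling \eqref{E:G}, we find $|\!|\!|G(\tau')|\!|\!|\lessapprox b^{1.9}\la b^2\tau'\ra^{1/3}$.

Let $g=\int G\,dy$. By \eqref{E:free}, at $\tau=0$ the function $\mathcal DG$ differs from a fixed nonzero multiple of $\mathcal I_{1/2}g$ by $\lessapprox b^{1.9}$ in $\|\cdot\|_-$. With \eqref{E:boot} and \eqref{E:ef}, this gives $|\mathcal I_{1/2}g(0)|\lessapprox b^{1.9}$. The same argument applies at each earlier time, and in the original variables the resulting bound $\lambda^{1/p}b^{1.9}a^{-C}$ is increasing. So $|\mathcal I_{1/2}g|\lessapprox b^{1.9}$ for all $\tau\le0$.

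Put $\tilde g=\mathcal I_{-1/2}(1_{\tau<0}\,\mathcal I_{1/2}g)$. It equals $g$ for $\tau<0$, while for $\tau>0$
$$|\tilde g(\tau)|\lesssim\int_{-\infty}^0(\tau-\tau')^{-3/2}|\mathcal I_{1/2}g(\tau')|\,d\tau'\lessapprox b^{1.9}\tau^{-1/2}$$
Let $\tilde G=G$ for $\tau<0$ and $\tilde G=\pi^{-1/2}e^{-y^2}\tilde g$ for $\tau>0$, and let $\tilde e=\mathcal D\tilde G+e^f$. Since $\mathcal I_{1/2}\tilde g=0$ for $\tau>0$, \eqref{E:free} gives $\|\mathcal D\tilde G\|_-\lessapprox b^{1.9}\tau^{-1/2}$. If $t_1=t_0$, then $\tilde G=0$.
\end{proof}

Given $t$, choose $t_1$ earlier by the time $b^{-1/2}$, or take $t_1=t_0$ if this is impossible. Use the frame $(\lambda(t_1),x_0(t_1),\theta(t_1)+\tau)$. By \eqref{E:boot} and \eqref{E:m}, it differs from the moving frame by $O(b^{1/2})$ on $[t_1,t]$. So \eqref{E:G} remains valid in it, and $\|P_de\|_-\lesssim ab^{1.9}$. The difference $e-\tilde e$ vanishes at $\tau=0$, and
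$$\partial_\tau(e-\tilde e)=\mathcal A(e-\tilde e)-\sum\mathsf m_iZ_i-iG_1+iN'(Q)\tilde e+i\tilde G$$
Apply $P_c$, which annihilates the $Z_i$. By \eqref{E:disp} and Lemma \ref{L:forget},
$$\|e(t)\|_-\le C_kab^{1.9}+C_ka^{-C}(b^{2.15}+b^{1.95})\le\tfrac12b^{1.9}$$

\subsection{Estimates for the parameters}
On the support of $\zeta_0(a_*^{1/2}y_*)$ we have $\eta=1$ and $S^-=0$, and $u-\tilde U\lessapprox b^{1.9}$ in $H^2$. On the support of its derivative, $\tilde U\lessapprox b$. The local conservation laws and Lemma \ref{L:loc} therefore give
$$\mathbf I=\mathcal J(l,a,v)+O(b^{1.89}),\qquad\dot{\mathbf I}+\varrho b_*^2\mathsf D\mathbf I=F(a_*,A,B)+O(b^{2.89})$$
Here we used \eqref{E:boot} to replace $a$ by $a_*$ and $l$ by $1$ in the flux. Since $|\mathbf d_2|\le b^{1.8}$, the first formula gives $|l-1|+|a-a_*|+|v-v_*|\lessapprox b^{1.8}$. This improves the fourth bound in \eqref{E:boot}, and \eqref{E:m} improves the third.

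By \eqref{E:m}, $\dot{\mathbf d}_1=\Omega(l,a,v)-\Omega(1,a_*,v_*)+O(b^{1.89})$. Using \eqref{E:ctrl} and the definition of $\mathcal K$, we conclude that
$$\dot{\mathbf d}_1=\mathbf d_2+O(b^{1.88}),\qquad\dot{\mathbf d}_2=h+O(b^{2.88})$$
With \eqref{E:feed}, this reads $\dot{\mathbf Y}=b_*\mathsf M\mathbf Y+O(b^{3.88})$, where $\mathsf M$ is a constant matrix whose only eigenvalue is $-1$. Initially $|\mathbf Y|\le b^{2.88}$, and $|\dot b_*|\lesssim b^3$. A quadratic Lyapunov function for $\mathsf M$ gives $|\mathbf Y|\lesssim b^{2.88}$. All the bounds in \eqref{E:boot} have been improved, so they hold on $[t_0,0)$.

\subsection{The boundary trace}
The restriction of $u$ to $x>0$ solves \eqref{E:ibvp} with zero initial data and $f(t)=u(0,t)$. For $t$ near $0$,
$$\|u(t)\|_{L^2(\mathbb R^+)}^2\gtrsim\lambda_*^\sigma\mathbf I_1\gtrsim|t|^{-\sigma/2}$$
which is the asserted rate, since $\sigma=\frac{5-\alpha}{\alpha-1}$. Extend $f$ by zero to $t\ge0$. It remains to show that $f\in H^\varsigma$ for $\varsigma=\frac{2s+1}4$ and $s=\frac1{400k}$.

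On compact subsets of $[t_0,0)$, $f$ is H\"older continuous of order $\frac12$, which suffices. Decompose the rest of $f$ by a smooth dyadic partition of unity in $|t|$, and view each piece in a fixed frame for its block.

Near $x=0$, the function $r+e$ is $\lessapprox b^{1.9}$ in $H^2$. By the equation, its time derivative obeys the same bound in $L^2$. Its trace is thus $\lessapprox b^{1.9}$ in $C^{1/2}$. As the block has length $\sim b^{-2}$, the trace is $\lessapprox b^{0.9}$ in $H^\varsigma$.

The trace of $U$ is a sum of harmonics evaluated at $y=-\lambda x_0=-X+O(b^{0.7})$. Those with $j<k$ are $O(e^{-c/a})$. We have $\kappa X=X_0+O(a)$ and $B=B_0+O(a)$. By \eqref{E:nodes}, the $k$-th harmonic is therefore $O(a^{k+1})=O(b)$. Its phase $\theta-k\varphi$ has time derivative $O(a^2)$, and its amplitude has time derivative $\lessapprox b^2$. So its $L^2$ norm is $O(1)$, its $\dot H^1$ norm is $O(a^2)$, and its $\dot H^\varsigma$ norm is $O(a^{2\varsigma})=O(a^{1/2})$.

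Outside the transitions, $\xi X\in X_1+\pi\mathbb Z$. By \eqref{E:nodes} and $A=A_0+O(a)$, the $(k+1)$-th harmonic and its time derivative are $O(ab)$ there. During the transitions, whose total length is $O(a^{-3}b^{-1})$, they are $O(b)$. The higher harmonics are always $O(ab)$. All these terms are therefore $O(a)$ in $H^1$.

In the original variables, the piece of $f$ at scale $\lambda$ thus has $L^2$ norm $O(\lambda^{1/p-1})$, and $\dot H^\varsigma$ norm
$$\lesssim\lambda^{\frac\sigma2+s}a^{1/2}\sim\lambda^{\frac\sigma2+s-\frac1{200(k+1)}}$$
Since $\sigma\sim k^{-2}$ by Prop.\ \ref{P:coef}, the exponent is negative for large $k$, and the sum over blocks converges. Infinitely many $k$ are admissible, and the corresponding powers $\alpha$ tend to $5$ from below. Theorem \ref{T:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BSZ} J.~L. Bona, S.-M. Sun, and B.-Y. Zhang, \emph{Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{109} (2018), 1--66.

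\bibitem{BP95} V.~S. Buslaev and G.~S. Perelman, \emph{On the stability of solitary waves for nonlinear Schr\"odinger equations}, Amer. Math. Soc. Transl. Ser. 2 \textbf{164} (1995), 75--98.

\bibitem{CB91} R. Carroll and Q.-Y. Bu, \emph{Solution of the forced nonlinear Schr\"odinger (NLS) equation using PDE techniques}, Appl. Anal. \textbf{41} (1991), 33--51.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem{CK02} J.~E. Colliander and C.~E. Kenig, \emph{The generalized Korteweg-de Vries equation on the half line}, Comm. Partial Differential Equations \textbf{27} (2002), 2187--2266.

\bibitem{CM1} S. Cuccagna and M. Maeda, \emph{The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$}, arXiv:2404.14287.

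\bibitem{CM2} S. Cuccagna and M. Maeda, \emph{On the asymptotic stability of ground states of the pure power NLS on the line at 3rd and 4th order Fermi Golden Rule}, arXiv:2405.11763.

\bibitem{FLL} E. Fan, Y. Li, and X. Liu, \emph{Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}, arXiv:2606.03064.

\bibitem{FP99} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension}, SIAM J. Appl. Math. \textbf{60} (1999), 183--240.

\bibitem{FS98} L. Friedland and A.~G. Shagalov, \emph{Excitation of solitons by adiabatic multiresonant forcing}, Phys. Rev. Lett. \textbf{81} (1998), 4357--4360.

\bibitem{H} J. Holmer, \emph{The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line}, Differential Integral Equations \textbf{18} (2005), 647--668.

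\bibitem{KS06} J. Krieger and W. Schlag, \emph{Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension}, J. Amer. Math. Soc. \textbf{19} (2006), 815--920.

\bibitem{P01} G. Perelman, \emph{On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri Poincar\'e \textbf{2} (2001), 605--673.

\bibitem{Si93} I.~M. Sigal, \emph{Non-linear wave and Schr\"odinger equations. I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. \textbf{153} (1993), 297--320.

\bibitem{SB01} W. Strauss and C. Bu, \emph{An inhomogeneous boundary value problem for nonlinear Schr\"odinger equations}, J. Differential Equations \textbf{173} (2001), 79--91.

\bibitem{Sz} G. Szeg\H{o}, ``Orthogonal polynomials'', fourth ed., Amer. Math. Soc., Providence, 1975.

\bibitem{W85} M.~I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

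\end{thebibliography}
\end{document}
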